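\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\trid}{\triangleright}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathbb{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Primitives of rack cocycles]{The second cohomology group of a quandle via primitives of cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia Iglesias and Vendramin on the
second rack cohomology group of an indecomposable quandle. The values of a
$2$-cocycle are the increments of a single function on the enveloping group,
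and the theorem follows from the uniqueness of this function. The proof uses
no group cohomology, no covering theory and no finiteness assumption.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
The axioms of a quandle, due to Joyce~\cite{J} and Matveev~\cite{M}, record
the properties of conjugation that are needed to color knot diagrams. Racks
and quandles have cohomology theories~\cite{FRS,CJKLS}, and degree two is the
one most used: $2$-cocycles give link invariants~\cite{CJKLS},
extensions~\cite{CENS}, and braidings that occur in the classification of
pointed Hopf algebras~\cite{AG}.

Garc\'ia Iglesias and Vendramin~\cite[Theorem 1.1]{GV} described the second
rack cohomology group of a finite indecomposable quandle through the
characters of a point stabilizer. They pass to group cohomology by a theorem
of Etingof and Gra\~na~\cite[Corollary 5.4]{EG}, split an
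inflation--restriction sequence by averaging, and compute its two ends.
Earlier, Eisermann~\cite{E} had obtained the corresponding formula for quandle
(co)homology from his Galois theory of quandle coverings. There is also a
topological approach, in which the stabilizer is the fundamental group of a
covering of the rack space, see~\cite{N} and~\cite[\S6]{LM}.

\subsection{}
In this note we prove the theorem directly from the definitions. Let $X$ be an
indecomposable quandle, $x_0\in X$, and $A$ an abelian group with trivial
action. The enveloping group
\[
	G_X=\langle x\in X: xy=(x\trid y)x\rangle
\]
acts transitively on $X$. Put $N_X=[G_X,G_X]$, and let $N_0$ be the stabilizer
of $x_0$ in $N_X$.

We call $F\colon G_X\to A$ a \emph{primitive} of a function
$q\colon X\times X\to A$ if
\begin{equation}\label{eq:primitive}
	F(1)=0,\qquad F(xg)-F(g)=q_{x,\,g\trid x_0}\quad(x\in X,\ g\in G_X).
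\end{equation}
We shall see that every $2$-cocycle $q$ has exactly one primitive $F_q$.

\begin{thm}\label{thm:main}
	For every indecomposable quandle $X$, every $x_0\in X$ and every abelian
	group $A$, the map
	\begin{equation}\label{eq:map}
		H^2(X,A)\to A\times\Hom(N_0,A),\qquad
		[q]\mapsto\bigl(q_{x_0,x_0},\,F_q|_{N_0}\bigr),
	\end{equation}
	is a well-defined group isomorphism.
\end{thm}

For finite $X$ this is~\cite[Theorem 1.1]{GV}, with the same map: $F_q|_{N_0}$
is the homomorphism denoted there by $(f_q)_0$, see Remark~\ref{rem:same}.

\subsection{}
The proof also exhibits the inverse map. We obtain the formula
of~\cite[Theorem 1.2]{GV}, but for arbitrary coset representatives instead of
the special ones required there; see Example~\ref{exa:good}.

\begin{thm}\label{thm:inverse}
	In the setting of Theorem~\ref{thm:main}, choose for each $y\in X$ an element
	$\sigma_y\in N_X$ such that $\sigma_y\trid x_0=y$, with $\sigma_{x_0}=1$.
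	The inverse of~\eqref{eq:map} sends $(a,\psi)$ to the class of the $2$-cocycle
	\begin{equation}\label{eq:inverse}
		q_{x,y}=a+\psi\bigl(\sigma_{x\trid y}^{-1}\,x\,\sigma_y\,x_0^{-1}\bigr).
	\end{equation}
\end{thm}

\subsection{}
The ingredients of the proof have precedents. The permutations of $X\times A$
in Lemma~\ref{lem:primitive} are those of the extension defined by
$q$~\cite{AG,CENS}, and reading the cocycle identity as the relations of $G_X$
is the idea of~\cite[\S5]{EG}. The value $F_q(g)$ is a signed sum of values of
$q$ along a word for $g$. Such sums underlie the path maps of Lebed and
Mortier~\cite[\S6]{LM}, and Bonatto~\cite{Bo} uses them to recognize trivial
cocycles. The way we use uniqueness is borrowed from the classical treatment
of the periods of a closed $1$-form.

The shortest other proof we know, which we regard as folklore, combines the
isomorphism $H^2(X,A)\simeq H^1(G_X,\Fun(X,A))$ of~\cite{EG} with Shapiro's
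lemma~\cite[III.6]{Br} and Lemma~\ref{lem:stabilizer} below. It is the closest
to ours, and its work lies in the two quoted results. Written out, it extends
$q$ to a crossed homomorphism, which is a function on $G_X\times X$, and
matches the cocycles and coboundaries of the two theories. For injectivity it
constructs a $0$-cochain and checks that it is well defined and has the right
coboundary. For surjectivity it constructs a crossed homomorphism from coset
representatives and checks its cocycle identity. Computations of this kind can
be seen in~\cite[\S3]{GV}.

Our simplification is to work with a function on $G_X$ alone and to drop the
intermediate cohomology group. The only computation left is that of
Lemma~\ref{lem:primitive}. Uniqueness of primitives then gives one
identity,~\eqref{eq:period}, from which the homomorphism, its kernel and its
image are all read off.

\subsection{}
Section~\ref{sec:prelim} contains the definitions and a standard lemma on the
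stabilizer. Theorems~\ref{thm:main} and~\ref{thm:inverse} are proved in
Sections~\ref{sec:main} and~\ref{sec:inverse}, without appeal to any outside
result. In Section~\ref{sec:applications} we recover Eisermann's formula and
treat arbitrary racks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Racks}
A \emph{rack} is a non-empty set $X$ with an operation $\trid$ for which every
map $y\mapsto x\trid y$ is bijective and
$x\trid(y\trid z)=(x\trid y)\trid(x\trid z)$. These axioms say that $\trid$
extends to an action of $G_X$ on $X$, which we write $g\trid y$. The rack is
\emph{indecomposable} if this action is transitive, and it is a \emph{quandle}
if $x\trid x=x$ for all $x$.

We use the same letter for an element of $X$ and for its image in $G_X$,
although $X\to G_X$ need not be injective. In $G_X$ we have
\begin{equation}\label{eq:conj}
	gyg^{-1}=g\trid y\qquad(g\in G_X,\ y\in X),
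\end{equation}
because the elements $g$ that satisfy this for all $y$ form a subgroup
containing the generators. Let $\deg\colon G_X\to\Z$ be the homomorphism that
sends every generator to $1$, and let $S$ be the stabilizer of $x_0$ in $G_X$.

\begin{lem}\label{lem:stabilizer}
	If $X$ is an indecomposable quandle, then $N_X=\ker(\deg)$ and
	$S=\langle x_0\rangle\times N_0$, with $\langle x_0\rangle\simeq\Z$.
\end{lem}

\begin{proof}
	By~\eqref{eq:conj} all generators are conjugate, so $G_X/N_X$ is generated by
	the class of $x_0$. Since $\deg x_0=1$, the degree induces an isomorphism
	$G_X/N_X\simeq\Z$. In particular $N_0$ is the kernel of $\deg|_S$. The
	element $x_0$ lies in $S$ because $x_0\trid x_0=x_0$, it is central in $S$
	by~\eqref{eq:conj}, and it has degree one. This gives the decomposition.
\end{proof}

\subsection{Rack cohomology}
The group $Z^2(X,A)$ of \emph{$2$-cocycles} consists of the functions
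$q\colon X\times X\to A$ with
\begin{equation}\label{eq:cocycle}
	q_{x,y\trid z}+q_{y,z}=q_{x\trid y,x\trid z}+q_{x,z}\qquad(x,y,z\in X).
\end{equation}
The \emph{coboundaries} are the cocycles
$(\delta\gamma)_{x,y}=\gamma(x\trid y)-\gamma(y)$, where $\gamma\colon X\to A$.
They form a subgroup $B^2(X,A)$, and $H^2(X,A)=Z^2(X,A)/B^2(X,A)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $X$ be an indecomposable rack and write $G=G_X$. The map
$gS\mapsto g\trid x_0$ identifies $G/S$ with $X$. In particular, a function $q$
is determined by any primitive of it. Moreover, $q$ has \emph{at most one}
primitive, since the difference of two primitives vanishes at $1$ and is
invariant under left multiplication by the generators of $G$.

\begin{lem}\label{lem:primitive}
	A function $q\colon X\times X\to A$ has a primitive if and only if it is a
	$2$-cocycle.
\end{lem}

\begin{proof}
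	If $F$ is a primitive and $z=g\trid x_0$, the two sides of~\eqref{eq:cocycle}
	are $F(xyg)-F(g)$ and $F((x\trid y)xg)-F(g)$. They agree because
	$xy=(x\trid y)x$.

	Conversely, if $q$ satisfies~\eqref{eq:cocycle}, the permutations
	$T_x(z,a)=(x\trid z,\,q_{x,z}+a)$ of $X\times A$ satisfy
	\[
		T_xT_y(z,a)=\bigl(x\trid(y\trid z),\ q_{x,y\trid z}+q_{y,z}+a\bigr)
		=T_{x\trid y}T_x(z,a).
	\]
	So they define an action of $G$ on $X\times A$ lifting the action on $X$.
	Define $F$ by $g\cdot(x_0,0)=(g\trid x_0,F(g))$. Then $F(1)=0$, and applying
	$T_x$ gives~\eqref{eq:primitive}.
\end{proof}

\begin{pro}\label{pro:periods}
	The map $q\mapsto F_q|_S$ induces a group isomorphism
	$H^2(X,A)\simeq\Hom(S,A)$.
\end{pro}

\begin{proof}
	Let $q$ be a $2$-cocycle and $s\in S$. As $(gs)\trid x_0=g\trid x_0$, the
	function $g\mapsto F_q(gs)-F_q(s)$ is again a primitive of $q$. By uniqueness,
	\begin{equation}\label{eq:period}
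		F_q(gs)=F_q(g)+F_q(s)\qquad(g\in G,\ s\in S).
	\end{equation}
	Uniqueness also gives $F_{q+q'}=F_q+F_{q'}$. Hence $q\mapsto F_q|_S$ is a
	homomorphism $Z^2(X,A)\to\Hom(S,A)$.

	\emph{Its kernel is $B^2(X,A)$.} By~\eqref{eq:period}, $F_q$ vanishes on $S$
	if and only if it factors through $G/S=X$, that is, if and only if
	$F_q(g)=\gamma(g\trid x_0)-\gamma(x_0)$ for some $\gamma\colon X\to A$. The
	right-hand side is the primitive of $\delta\gamma$, so this equality means
	that $q=\delta\gamma$.

	\emph{It is surjective.} Let $\chi\in\Hom(S,A)$. Choose representatives
	$\sigma$ for the cosets in $G/S$, with $1$ among them, and put
	$F(\sigma s)=\chi(s)$ for $s\in S$. Then $F(gs)=F(g)+\chi(s)$ for all $g\in G$
	and $s\in S$, so $F(xg)-F(g)$ depends only on $x$ and $gS$. Thus $F$ is the
	primitive of a function $q\colon X\times X\to A$. This function is a
	$2$-cocycle by Lemma~\ref{lem:primitive}, and $F|_S=\chi$.
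\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Lemma~\ref{lem:stabilizer}, $\chi\mapsto(\chi(x_0),\chi|_{N_0})$ is an
	isomorphism $\Hom(S,A)\simeq A\times\Hom(N_0,A)$. Its composite with the
	isomorphism of Proposition~\ref{pro:periods} is~\eqref{eq:map}, because
	$F_q(x_0)=q_{x_0,x_0}$ by~\eqref{eq:primitive}.
\end{proof}

\begin{rem}\label{rem:same}
	In~\cite{GV} the second component of the isomorphism is written
	$(f_q)_0(n)=f_q(n)(x_0)$, where $f_q\colon G\to\Fun(X,A)$ is determined by
	\[
		f_q(x)(y)=q_{x,y},\qquad f_q(hg)(y)=f_q(h)(g\trid y)+f_q(g)(y).
	\]
	(In the action of Lemma~\ref{lem:primitive}, $f_q(g)(y)$ is the second
	coordinate of $g\cdot(y,0)$.) Taking $h=g=1$ gives $f_q(1)=0$. Taking $h=x$
	and $y=x_0$ then shows that $g\mapsto f_q(g)(x_0)$ is a primitive of $q$.
	Therefore $(f_q)_0=F_q|_{N_0}$.
\end{rem}

\begin{rem}
	When $X$ is finite so is $N_0$, as noted in~\cite{E,GV}; we have not used this.
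	Indeed, the kernel of the action of $G$ on $X$ then has finite index, and it
	is central by~\eqref{eq:conj}. By Schur's theorem~\cite[Theorem 5.32]{R}, a
	group whose center has finite index has a finite commutator subgroup.
\end{rem}

\section{Proof of Theorem~\ref{thm:inverse}}\label{sec:inverse}

Elements $\sigma_y$ as in the statement exist: if $g\trid x_0=y$, then
$gx_0^{-\deg g}$ also sends $x_0$ to $y$, and it lies in $N_X$ by
Lemma~\ref{lem:stabilizer}.

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
	Let $\chi\in\Hom(S,A)$ be given by $\chi(x_0)=a$ and $\chi|_{N_0}=\psi$. By
	the proof of Proposition~\ref{pro:periods}, the function
	$F(\sigma_ys)=\chi(s)$ is the primitive of a cocycle $q$ whose class maps to
	$(a,\psi)$. The element $n=\sigma_{x\trid y}^{-1}x\sigma_yx_0^{-1}$ fixes
	$x_0$ and has degree zero, so $n\in N_0$. Hence
	\[
		q_{x,y}=F(x\sigma_y)-F(\sigma_y)=F(\sigma_{x\trid y}\,nx_0)=\psi(n)+a.\qedhere
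	\]
\end{proof}

In~\cite{GV}, formula~\eqref{eq:inverse} is stated for \emph{good} sets of
representatives, which must be stable under conjugation by $x_0$. It is useful
to remove this condition because, contrary to~\cite[Proposition 4.1]{GV}, it
cannot always be met.

\begin{exa}\label{exa:good}
	Let $X$ be the quandle of transpositions of the symmetric group $\Sym_m$,
	$m\geq4$, and take $x_0=(12)$ and $y=(34)$. The element
	$x_0\sigma_yx_0^{-1}$ sends $x_0$ to $x_0\trid y=y$. If it were one of the
	representatives, it would therefore be $\sigma_y$. Then~\eqref{eq:conj} would
	give $y=\sigma_yx_0\sigma_y^{-1}=x_0$ in $G_X$. This is impossible, since $y$
	and $x_0$ have different images under $G_X\to\Sym_m$.
\end{exa}

\section{Applications}\label{sec:applications}

\subsection{Eisermann's formula}
The quandle cohomology group $H^2_Q(X,A)$ is the group of $2$-cocycles that
vanish on the diagonal, modulo $B^2(X,A)$. We recover the following result
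of~\cite{E}.

\begin{cor}
	If $X$ is an indecomposable quandle, then $H^2_Q(X,A)\simeq\Hom(N_0,A)$.
\end{cor}

\begin{proof}
	Let $q$ be a $2$-cocycle and $y=g\trid x_0$. Then $yg=gx_0$
	by~\eqref{eq:conj}, and~\eqref{eq:period} gives
	\[
		q_{y,y}=F_q(gx_0)-F_q(g)=F_q(x_0)=q_{x_0,x_0}.
	\]
	So $H^2_Q(X,A)$ corresponds to $0\times\Hom(N_0,A)$ under~\eqref{eq:map}.
\end{proof}

\subsection{Arbitrary racks}
Proposition~\ref{pro:periods} does not use the axiom $x\trid x=x$, and its
proof can be applied one orbit at a time. This gives the general formula that
one would otherwise deduce from~\cite{EG} and Shapiro's lemma.

\begin{cor}
	Let $X$ be a rack, let $(x_i)_{i\in I}$ represent the $G_X$-orbits in $X$, and
	let $S_i$ be the stabilizer of $x_i$ in $G_X$. Then
	$H^2(X,A)\simeq\prod_{i\in I}\Hom(S_i,A)$.
\end{cor}

\begin{proof}
	Let $X_i$ be the orbit of $x_i$. The second arguments of $q$
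	in~\eqref{eq:cocycle} lie in a single orbit, and so do the two arguments of
	$\gamma$ in $(\delta\gamma)_{x,y}$. Hence $Z^2(X,A)$ and $B^2(X,A)$ are the
	products over $i$ of the analogous groups of functions $X\times X_i\to A$.
	The proofs of Lemma~\ref{lem:primitive} and Proposition~\ref{pro:periods}
	apply to these functions, with $x_i$, $X_i\times A$ and $G_X/S_i=X_i$ in place
	of $x_0$, $X\times A$ and $G/S=X$.
\end{proof}

\end{document}
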